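\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On curves through the period doubling Cantor sets of area-preserving
maps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An area-preserving map in the universality class of the Eckmann-Koch-Wittwer
renormalization fixed point has an invariant Cantor set on which it acts as the
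dyadic adding machine. Str\"angberg proved that this set lies on a Lipschitz
curve but on no smooth curve. The second assertion was obtained from the fixed
point equation, the twist condition, reversibility and the rigidity theorem.

We give a short proof of both assertions which uses none of these. The Lipschitz
curve is given by a formula. On a smooth curve the dynamics would be locally
monotone, so the endpoints of the small pieces of the Cantor set would form a
finite invariant set, and an adding machine has no such set. The argument
applies to every $C^1$ diffeomorphism with an invariant adding machine.
\end{abstract}

\section{Introduction}

Renormalization entered dynamics with the work of Feigenbaum \cite{F} and of
Coullet and Tresser \cite{TC} on period doubling for maps of the interval. At
the accumulation of period doubling such a map has an invariant Cantor set,
carrying the dynamics of the dyadic adding machine. Cantor sets of the same type
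occur for maps of the plane, and there one may ask how much of the
one-dimensional picture survives. A basic question is whether the Cantor set
still lies on a curve, and how regular that curve can be.

For strongly dissipative maps the theory goes back to Collet, Eckmann and Koch
\cite{CEK} and to Gambaudo, van Strien and Tresser \cite{GST}. De Carvalho,
Lyubich and Martens \cite[Section 9]{CLM} showed that the Cantor attractor of an
infinitely renormalizable, strongly dissipative H\'enon-like diffeomorphism has
no continuous invariant line field, and deduced that it lies on no smooth curve.
Lyubich and Martens \cite[Theorem 10.3]{LM} constructed a rectifiable curve
through it.

For area-preserving maps a hyperbolic renormalization fixed point was found by
Eckmann, Koch and Wittwer \cite{EKW}. The Cantor sets of the maps in its stable
manifold were constructed by Gaidashev and Johnson \cite{GJ1} and by Gaidashev,
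Johnson and Martens \cite{GJM}, who also proved their rigidity. See \cite{GL}
for later work on their geometry. Str\"angberg \cite{S} proved that each of
these sets lies on a Lipschitz curve and on no smooth curve. In \cite{S} the
Lipschitz curve is a limit of inductively defined curves, built first for the
fixed point and then for other maps. Smooth curves are excluded by way of line
fields, as in \cite{CLM}. This takes a sign computation in the fixed point
equation for the generating function, a comparison of two renormalization
schemes, a cone argument based on twist and reversibility, and an orientation
argument. The rigidity theorem then carries the conclusion from the fixed point
to its local stable manifold.

Here we prove the theorem of \cite{S} directly, for all maps in the stable
manifold at once. From renormalization theory we take only the construction of
the Cantor set and the bound on the size of its pieces, which are also the
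starting point of \cite{S}. The main simplification is to look at the order of
points along a curve instead of at its tangent lines. It then turns out that the
adding machine alone rules out a smooth curve.

The ingredients are elementary and have precedents. Coding by a linear Cantor
set and interpolating across the gaps is a standard way to put a thin set on a
curve. Our endpoint argument is modelled on the classical fact that a solenoidal
attractor of a piecewise monotone interval map contains a turning point (see
\cite{MS} for background). Passing to small pieces in order to control
orientation is also a step in \cite[Lemma 9.1]{CLM} and in \cite{S}. Finally,
diffeomorphisms preserving a Cantor subset of a line, and the locally monotone
maps which they induce, are studied in \cite{FN}, \cite{HM} and \cite{GM}, and
we claim no novelty for Lemma~\ref{lem:monotone} taken by itself. Our
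contribution is the observation that these ideas suffice.

\subsection{Structure of the paper}

Section 2 recalls the Cantor sets and ends with the statements of the two
theorems. The Lipschitz curve is constructed in Section 3, and smooth curves are
ruled out in Section 4. These last two sections are independent of each other.

\section{Area-preserving renormalization}

We work in the setting of \cite{GJM}. The maps $F$ are real analytic, exact
symplectic, reversible twist maps of a planar domain, normalized by
$F(0,0)=(0,0)$. The renormalization operator is
\[
  RF=\psi_0[F]^{-1}\circ F^2\circ\psi_0[F],
  \qquad \psi_0[F](x,y)=(\lambda_Fx+p_F,\ \mu_Fy),
\]
where the numbers $\lambda_F,\mu_F,p_F$ depend analytically on $F$. Let $F_*$ be
the Eckmann-Koch-Wittwer fixed point of $R$, which is called $F_{GJM}$ in
\cite{S}. Its stable manifold $W^s(F_*)$ consists of the maps with
$R^nF\to F_*$. These are the \emph{infinitely renormalizable} maps.

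Fix $F\in W^s(F_*)$ and put $\psi_1[F]=F\circ\psi_0[F]$. Starting from two
disjoint domains $B_0(F)$ and $B_1(F)$, given by \cite[Lemma 2.2]{GJM}, one
defines for $n\ge1$ and $w\in\{0,1\}^{n+1}$
\[
  B^n_w=\psi_{w_1}[F]\circ\dots\circ\psi_{w_n}[R^{n-1}F]
  \bigl(B_{w_{n+1}}(R^nF)\bigr),
  \qquad
  \OO_F=\bigcap_{n\ge1}\ \bigcup_{w\in\{0,1\}^{n+1}}B^n_w .
\]
The set $\OO_F$ is the \emph{invariant Cantor set} of $F$. Near $\OO_F$ the map
$F$ is $C^1$, and $\det \mathrm{D}F=1$ on $\OO_F$.

Identify $\Sigma=\{0,1\}^{\mathbb{N}}$ with the group of dyadic integers by
$w\mapsto\sum_{k\ge1}w_k2^{k-1}$. The \emph{adding machine} is the map
$w\mapsto w+1$ of $\Sigma$. We quote one result.

\begin{theorem}[Theorem 3.5 and Lemma 3.4 of \cite{GJM}]\label{thm:input}
Let $F\in W^s(F_*)$.
\begin{enumerate}
\item[(a)] The formula $\{h(w)\}=\bigcap_{n\ge1}B^n_{w_1\dots w_{n+1}}$ defines
a homeomorphism $h\colon\Sigma\to\OO_F$, and $F(h(w))=h(w+1)$.
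\item[(b)] There are $C>0$ and $0<\theta<1/2$ such that
$\diam B^n_w\le C\theta^n$ for all $n\ge1$ and all $w\in\{0,1\}^{n+1}$.
\end{enumerate}
\end{theorem}

Part (b) comes from the computer-assisted bound on the derivatives of the
rescalings, which gives $\theta\le0.249$; see \cite{GJ2} and
\cite[Proposition 2.3 and the remark after it]{GJM}. It will be needed only in
Section 3, where \cite{S} uses the corresponding derivative bound.

\begin{definition}
A \emph{piece of level $n$} is a set
$\{h(w): w_1\dots w_n=u\}$ with $u\in\{0,1\}^n$.
\end{definition}

By (a), the pieces are compact and form a basis for the topology of $\OO_F$. The
$2^n$ pieces of level $n$ partition $\OO_F$ and are cyclically permuted by $F$.
Moreover $F$ has no periodic point in $\OO_F$, since $w+k\ne w$ for $k\ge1$. By
(b), after enlarging $C$, we have for all $n\ge0$
\begin{equation}\label{eq:size}
  |h(v)-h(w)|\le C\theta^n
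  \quad\text{whenever } v_1\dots v_n=w_1\dots w_n .
\end{equation}

\begin{definition}
A \emph{Lipschitz curve} is the image of a Lipschitz map $[0,1]\to\R^2$. A
\emph{smooth curve} is the image of a $C^1$ map $\gamma\colon I\to\R^2$, where
$I$ is any interval and $\gamma'$ vanishes nowhere. If $I$ is compact and
$\gamma$ is injective, we call the curve an \emph{arc}.
\end{definition}

Thus a smooth curve has tangent lines, as in \cite{S}, but we allow it to
intersect itself. The results to be proved are the following.

\begin{theorem}\label{thm:lipschitz}
For every $F\in W^s(F_*)$ the set $\OO_F$ lies on a Lipschitz curve.
\end{theorem}

\begin{theorem}\label{thm:smooth}
For every $F\in W^s(F_*)$ the set $\OO_F$ lies on no smooth curve. It is not
even contained in a countable union of smooth curves.
\end{theorem}

Together they contain the two main theorems of \cite{S}, where the second is
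stated for one curve and for $F$ in the local stable manifold $W^s_{\loc}(F_*)$.

\section{Existence of Lipschitz curves}

The idea is to parametrize $\OO_F$ by the linear Cantor set of ratio $\theta$
and to bridge the gaps by line segments.

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
Put
\[
  t(w)=(1-\theta)\sum_{k\ge1}w_k\theta^{k-1},\qquad w\in\Sigma .
\]
The set $T=t(\Sigma)$ is a compact subset of $[0,1]$ containing $0$ and $1$. If
$v$ and $w$ first differ in place $n+1$, then
\[
  |t(v)-t(w)|\ge(1-\theta)\theta^n-\theta^{n+1}=(1-2\theta)\theta^n>0 .
\]
So $\gamma(t(w))=h(w)$ defines a map of $T$ onto $\OO_F$, and by \eqref{eq:size}
it is Lipschitz with constant $L=C/(1-2\theta)$.

Extend $\gamma$ affinely across each component of $[0,1]\setminus T$. The
extension is $L$-Lipschitz on the closure of each component. If $s<s'$ do not
lie in one such closure, let $a$ and $b$ be the least and greatest points of
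$T\cap[s,s']$. Adding the estimates for the pairs $(s,a)$, $(a,b)$ and $(b,s')$
gives $|\gamma(s)-\gamma(s')|\le L(s'-s)$.
\end{proof}

\section{Nonexistence of smooth curves}

An arc orders the points that lie on it. We first show that a diffeomorphism
locally preserves or reverses this order on any invariant subset of the arc. The
arc itself need not be invariant.

\begin{lemma}\label{lem:monotone}
Let $K$ be a subset of an arc parametrized by $\gamma\colon I\to\R^2$. Let $f$
be a $C^1$ map from a neighborhood of $K$ to $\R^2$, with $f(K)\subset K$ and
with $\mathrm{D}f$ invertible on $K$. Put $E=\gamma^{-1}(K)$. Then
\[
  g=\gamma^{-1}\circ f\circ\gamma\colon E\to E
\]
is monotone on a neighborhood in $E$ of each point $s\in E$.
\end{lemma}

\begin{proof}
The vectors $(f\circ\gamma)'(s)$ and $\gamma'(g(s))$ are nonzero, so there is a
linear function $\ell\colon\R^2\to\R$ which vanishes on neither. Then
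$\ell\circ f\circ\gamma$ is strictly monotone on a neighborhood $U$ of $s$ in
$I$, and $\ell\circ\gamma$ is strictly monotone on a neighborhood $V$ of $g(s)$
in $I$. As $I$ is compact, $\gamma^{-1}$ is continuous. Hence so is $g$, and we
may shrink $U$ so that $g(U\cap E)\subset V$. On $U\cap E$ we now have
\[
  g=(\ell\circ\gamma|_V)^{-1}\circ(\ell\circ f\circ\gamma),
\]
a composition of monotone functions.
\end{proof}

This is incompatible with the adding machine.

\begin{proposition}\label{prop:arc}
No arc contains a piece of $\OO_F$.
\end{proposition}

\begin{proof}
Suppose that an arc, parametrized by $\gamma$, contains a piece $K$ of level
$m$. The map $f=F^{2^m}$ preserves $K$ and has Jacobian $1$ on it, so
Lemma~\ref{lem:monotone} applies. Let $g\colon E\to E$ be as in the lemma.

For $n\ge m$ let $\mathcal{P}_n$ be the finite partition of $E$ into the compact
sets $\gamma^{-1}(K')$, where $K'\subset K$ is a piece of level $n$. The map $g$
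permutes the members of $\mathcal{P}_n$. Their diameters tend to $0$ uniformly
as $n\to\infty$, because $\gamma^{-1}\circ h$ is uniformly continuous on the
compact set $h^{-1}(K)$. By Lemma~\ref{lem:monotone} and the Lebesgue number
lemma, we can therefore fix $n$ such that $g$ is monotone on every
$P\in\mathcal{P}_n$.

A monotone map of $P$ onto $P'$ sends $\{\min P,\max P\}$ onto
$\{\min P',\max P'\}$. So $g$ maps the finite nonempty set
\[
  \bigcup_{P\in\mathcal{P}_n}\{\min P,\ \max P\}
\]
into itself, and has a periodic point $s$ there. Then $\gamma(s)$ is a periodic
point of $F$ in $\OO_F$, a contradiction.
\end{proof}

Since $\OO_F$ is itself the piece of level $0$, it lies on no arc. Baire's
theorem takes care of all other curves.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
A $C^1$ map with nonvanishing derivative is locally injective, so every smooth
curve is a countable union of arcs. If countably many smooth curves covered the
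compact set $\OO_F$, then by Baire's theorem one of these arcs would contain a
nonempty relatively open subset of $\OO_F$, and hence a piece. This contradicts
Proposition~\ref{prop:arc}.
\end{proof}

This section used only that $F$ is $C^1$ near $\OO_F$, has invertible derivative
on $\OO_F$, and acts there as the adding machine. It therefore also proves the
nonexistence of smooth curves for the H\'enon-like diffeomorphisms of
\cite{CLM}. Invertibility cannot be dropped: if $q$ is the Feigenbaum map, the
Cantor set of the degenerate map $(x,y)\mapsto(q(x),x)$ lies on the curve
$x=q(y)$. The nonexistence of continuous invariant line fields, which is an
intermediate step in \cite{CLM} and \cite{S}, is neither used nor reproved here.

\end{document}
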